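# A RIEMANNIAN HEAT KERNEL BOUND WITHOUT BOUNDARY REGULARITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Owen's Gaussian bound, in the Riemannian metric of a region $\Omega\subseteq\mathbb R^N$, for the Dirichlet heat kernel of a uniformly elliptic operator of order $2m>N$ with measurable coefficients. The one-dimensional Hardy inequality replaces all study of the boundary. The bound therefore holds on every region, with constants independent of the region. A separate argument recovers Owen's comparison of metrics, and with it the best constant.

## 1. INTRODUCTION

Let $\Omega\subseteq\mathbb R^N$ be a region, that is, a connected open set, and let $2m>N$. Consider the form

$$Q(f,g)=\int_\Omega\sum_{|i|,|j|\le m}a_{i,j}(x)\,D^if(x)\,\overline{D^jg(x)}\,\mathrm d^Nx$$

on $W:=W_0^{m,2}(\Omega)$, with complex coefficients $a_{i,j}=\overline{a_{j,i}}\in L^\infty(\Omega)$. We extend elements of $W$ by zero, and write $Q(f)=Q(f,f)$ and $Q_m(f)=\int|\xi|^{2m}|\hat f(\xi)|^2\,\mathrm d^N\xi$. Our standing hypothesis is uniform ellipticity:

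$$\lambda Q_m(f)-c\|f\|_2^2\le Q(f)\le\mu Q_m(f)+c'\|f\|_2^2\tag{1.1}$$

for some $0<\lambda\le\mu$ and $c,c'\ge0$. Let $H$ be the associated self-adjoint operator and $K(t,x,y)$ the continuous kernel of $e^{-Ht}$. We call $H$ homogeneous if only terms with $|i|=|j|=m$ occur.

Davies [8] proved a Gaussian bound for $K$ in the Euclidean distance. Owen's main theorem [10, Theorem 2.5] improves this to

$$|K(t,x,y)|\le c_1t^{-N/2m}\exp\left[-c_2\,d_g(x,y)^{2m/(2m-1)}t^{-1/(2m-1)}+kt\right],\tag{1.2}$$

provided that $\partial\Omega$ is $C^2$ and its radii of curvature are at least some $r>0$. The Riemannian distance $d_g(x,y)$ is the infimum of the lengths of piecewise $C^1$ paths from $x$ to $y$ in $\overline\Omega$. Allowing only paths in $\Omega$ gives a distance $d_\Omega\ge d_g$. Owen's proof passes through the following metrics.

**Definition 1.1.** *Let $\mathcal E_{m,\beta}$ consist of the bounded real $\phi\in C^\infty(\Omega)$ with $|\nabla\phi|\le1$ and $|D^i\phi|\le\beta^{|i|-1}$ for $2\le|i|\le m$. Put*

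$$d_{m,\beta}(x,y)=\sup\{\phi(y)-\phi(x):\phi\in\mathcal E_{m,\beta}\}.$$

He first bounds $K$ in terms of $d_{m,\beta}$, using semigroup estimates from [8]. Most of [10] is then devoted to the comparison

$$\left(1-\sqrt{K_0/(\beta r)}\right)d_g\le d_{m,\beta}\le d_g\qquad(\beta\ge4K_0/r),\tag{1.3}$$

where $K_0$ depends only on $m$ and $N$. This involves tubular neighbourhoods, matrix inequalities for the curvature, and the projection of paths onto $\partial\Omega$. Barbatis [3] obtains bounds in Finsler metrics on smooth regions from a comparison of the same kind.

The purpose of this paper is to prove (1.2) without any such comparison. The derivatives of the weight $\phi$ need not be bounded: under Dirichlet conditions they may grow near $\partial\Omega$ as fast as a Hardy inequality allows. One explicit formula, (2.3), gives such a weight on any region. Section 2 contains the whole proof, and quotes nothing from [8] or [10].

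**Note 1.2.** It is suggested in [10, Note 1.4] that operators of higher order require some regularity of the boundary. Theorem 2.5 below shows that (1.2) requires none.

Several ingredients are known. Exponential weights are used for these operators by Davies [8], and their application to the resolvent goes back to Combes and Thomas [6]. Averaging Hardy's inequality over directions is due to Davies [7, Section 1.5], and in higher order to Owen [11]. The step which we believe to be new is Proposition 2.3.

Sections 3 and 4 are not needed for the main theorem. They recover the two other theorems of [10], namely the best value of $c_2$ and the comparison (1.3).

## 2. THE HEAT KERNEL BOUND ON AN ARBITRARY REGION

In this section $C$ denotes constants depending only on $m$, $N$, $\lambda$, $c$ and $\max\|a_{i,j}\|_\infty$. Fix a smooth $\eta\ge0$ on $\mathbb R^N$ which has integral one and vanishes outside the unit ball, and put $\eta_s(z)=s^{-N}\eta(z/s)$. Let $\beta>0$ be a parameter.

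**Definition 2.1.** *For $p\in\Omega$, a unit vector $\omega$ and an integer $j\ge1$, let*

$$\ell(p,\omega)=\min\big(1/\beta,\ \inf\{s>0:p+s\omega\notin\Omega\}\big),\qquad h_j(p)=\int\ell(p,\omega)^{-j}\,\mathrm d\omega,$$

*where $\mathrm d\omega$ is the uniform probability measure on the unit sphere.*

The definition and Hölder's inequality give

$$\beta^j\le h_j,\qquad h_jh_l\le h_{j+l}.\tag{2.1}$$

**Lemma 2.2.** *If $f\in C_c^\infty(\Omega)$ and $1\le j\le m$, then*

$$\|h_jf\|_2\le C\big(\|\nabla^jf\|_2+\beta^j\|f\|_2\big).$$

*Proof.* For $g\in C_c^\infty(0,\infty)$, integration by parts gives

$$\int s^{-2j}|g|^2\,\mathrm ds=\frac2{2j-1}\operatorname{Re}\int s^{1-2j}g'\bar g\,\mathrm ds.$$

By the Schwarz inequality, $\|s^{-j}g\|_2\le2\|s^{1-j}g'\|_2\le\dots\le2^j\|g^{(j)}\|_2$.

A line with direction $\omega$ meets $\Omega$ in disjoint open intervals. Apply this inequality to $f$ on each interval which has a forward endpoint, with $s$ the distance to that endpoint. On any other interval $\ell=1/\beta$. Integrating over the lines, we obtain

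$$\int_\Omega\ell(p,\omega)^{-2j}|f(p)|^2\,\mathrm d^Np\le4^j\|\partial_\omega^jf\|_2^2+\beta^{2j}\|f\|_2^2.$$

Now average over $\omega$ and use $h_j^2\le h_{2j}$. $\Box$

To construct the weight, we expand a function in differences of its averages over dyadic scales. At each scale we remove the increments which are no larger than twice that scale. An increment can survive near $p$ only if one of its two points is hidden from $p$ by the boundary, and $h_j(p)$ controls the proportion of such points.

**Proposition 2.3.** *Let $u:\Omega\to\mathbb R$ satisfy $|u(a)-u(b)|\le|a-b|$ whenever the segment $[a,b]$ lies in $\Omega$. Then there is a real $\phi\in C^\infty(\Omega)$ with*

$$|\phi-u|\le4\beta^{-1},\qquad|D^i\phi|\le C\beta^{-1}h_{|i|}\quad(1\le|i|\le m).\tag{2.2}$$

*Proof.* Let $s$ run through the numbers $2^{-n}/\beta$, $n\ge0$, whose sum is $2/\beta$. For $a,b\in\mathbb R^N$ put

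$$J_s(a,b)=\begin{cases}u(a)-u(b)&\text{if }a,b\in\Omega\text{ and }|u(a)-u(b)|\le2s,\\0&\text{otherwise,}\end{cases}$$

and define

$$\phi=u+\sum_sT_sJ_s,\qquad T_sF(w):=\iint\eta_s(w-a)\,\eta_{s/2}(w-b)\,F(a,b)\,\mathrm d^Na\,\mathrm d^Nb.\tag{2.3}$$

Since $|T_sJ_s|\le2s$, the first inequality of (2.2) holds.

Fix $p\in\Omega$, and let $V=\{a:[p,a]\subseteq\Omega\}$ be the open set of points visible from $p$. Put $v=u-u(p)$ on $V$ and $v=0$ elsewhere, so that $|v(a)|\le|a-p|$ on $\mathbb R^N$. Let $J(a,b)=v(a)-v(b)$. Then $T_sJ=\eta_s*v-\eta_{s/2}*v$. On $V$, where $v$ is continuous, these terms sum to $\eta_{1/\beta}*v-v$. Hence

$$\phi=u(p)+\eta_{1/\beta}*v+\sum_sT_s(J_s-J)\qquad\text{on }V.\tag{2.4}$$

Suppose that $B(p;2\rho)\subseteq\Omega$, $w\in B(p;\rho)$ and $s<\rho$. Any $a,b\in B(w;s)$ lie in $V$ and satisfy $|u(a)-u(b)|\le2s$, so $T_s(J_s-J)(w)=0$. Thus the sum in (2.4) is finite near $p$. It follows that $\phi$ is smooth there and may be differentiated term by term.

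The derivatives of $T_s(J_s-J)$ at $p$ involve only points $a,b\in B:=B(p;s)$. For these $|J|\le2s$, so $|J_s-J|\le4s$, and $J_s=J$ if both points lie in $V$. Therefore

$$|D^iT_s(J_s-J)(p)|\le Cs^{1-|i|}\,\frac{|B\setminus V|}{|B|}.$$

Each point of $B\setminus V$ lies in a direction $\omega$ from $p$ for which $\ell(p,\omega)\le s$. By Chebyshev's inequality these directions have measure at most $s^{|i|}h_{|i|}(p)$. The right side is therefore at most $Cs\,h_{|i|}(p)$, and its sum over $s$ is at most $C\beta^{-1}h_{|i|}(p)$.

Finally, $|v|\le1/\beta$ on $B(p;1/\beta)$, so by (2.1)

$$|D^i(\eta_{1/\beta}*v)(p)|\le C\beta^{|i|-1}\le C\beta^{-1}h_{|i|}(p).\qquad\Box$$

For $\tau>0$ write $E_\tau(f)=Q_m(f)+\tau\|f\|_2^2$.

**Lemma 2.4.** *In Proposition 2.3 let $u$ be bounded and $\beta\ge1$. Put $\psi=\epsilon\beta\phi$, where $0<\epsilon\le1$. Then multiplication by $e^{\pm\psi}$ is bounded on $W$, and*

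$$|Q(e^{-\psi}f,e^\psi f)-Q(f)|\le C\epsilon E_\tau(f)\qquad(f\in W,\ \tau\ge\beta^{2m}).\tag{2.5}$$

*Proof.* For $1\le|j|\le m$, the function $e^{\mp\psi}D^je^{\pm\psi}$ is a sum of products $\pm D^{j_1}\psi\cdots D^{j_n}\psi$, in which the multi-indices are non-zero and add up to $j$. By (2.1) and (2.2), its modulus is at most $C\epsilon h_{|j|}$. For $f\in C_c^\infty(\Omega)$ and $|i|\le m$, Leibniz's rule and Lemma 2.2 give

$$\|e^{\mp\psi}D^i(e^{\pm\psi}f)-D^if\|_2\le C\epsilon\sum_{0\ne j\le i}\|h_{|j|}D^{i-j}f\|_2\le C\epsilon\sum_{l=0}^{|i|}\beta^{|i|-l}\|\nabla^lf\|_2\le C\epsilon E_\tau(f)^{1/2}.$$

The last step uses $\beta^{2|i|-2l}|\xi|^{2l}\le|\xi|^{2m}+\beta^{2m}$, which also gives $\|D^if\|_2\le E_\tau(f)^{1/2}$. Inserting these estimates in

$$Q(e^{-\psi}f,e^\psi f)=\int_\Omega\sum a_{i,j}\,\{e^\psi D^i(e^{-\psi}f)\}\,\overline{\{e^{-\psi}D^j(e^\psi f)\}}\,\mathrm d^Nx$$

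proves (2.5) for such $f$. As $\psi$ is bounded, they also show that $e^{\pm\psi}$ act boundedly on $C_c^\infty(\Omega)$ in the norm of $W$. Both assertions follow by density. $\Box$

**Theorem 2.5.** *Let $\Omega\subseteq\mathbb R^N$ be any region, let $N<2m$, and assume (1.1). Then*

$$|K(t,x,y)|\le c_1t^{-N/2m}\exp\left[-c_2\,d_\Omega(x,y)^{2m/(2m-1)}t^{-1/(2m-1)}+(1+c)t\right]$$

*for all $t>0$ and $x,y\in\Omega$. The positive constants $c_1,c_2$ depend only on $m$, $N$, $\lambda$, $c$ and $\max\|a_{i,j}\|_\infty$. In particular (1.2) holds.*

*Proof.* Replacing $H$ by $H+c$ multiplies $K$ by $e^{-ct}$, so we may assume that $c=0$. Since $N<2m$, Fourier inversion and the Schwarz inequality show that each $f\in W$ is continuous, with

$$\|f\|_\infty^2\le E_\tau(f)\int\frac{\mathrm d^N\xi}{|\xi|^{2m}+\tau}=C\tau^{N/2m-1}E_\tau(f).\tag{2.6}$$

Thus $\delta_y:f\mapsto\overline{f(y)}$ belongs to the antidual $W^*$, and $K(t,\cdot,y)=e^{-Ht}\delta_y$.

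Let $\beta\ge1$, and let $\Gamma$ be the contour $z=\beta^{2m}-s\pm\mathrm is$, $s\ge0$, oriented upwards. Put $\tau=\beta^{2m}+s$. For $q\ge0$,

$$q+\tau=\operatorname{Re}(q+z)+2|\operatorname{Im}z|\le3|q+z|.\tag{2.7}$$

By the spectral theorem, $(H+z)^{-1}:W^*\to W$ is therefore uniformly bounded on $\Gamma$, and Cauchy's formula gives

$$K(t,x,y)=\frac1{2\pi\mathrm i}\int_\Gamma e^{zt}g_z(x)\,\mathrm dz,\qquad g_z:=(H+z)^{-1}\delta_y\in W.\tag{2.8}$$

Write $d=d_\Omega(x,y)$, and apply Lemma 2.4 with $u=\min(d_\Omega(y,\cdot),d)$. By (2.2),

$$\psi(x)-\psi(y)\ge\epsilon\beta d-8.$$

Taking $q=Q(f)/\|f\|_2^2$ in (2.7) gives $\big|Q(f)+z\|f\|_2^2\big|\ge\frac13\min(\lambda,1)E_\tau(f)$. By (2.5) we may therefore fix $\epsilon>0$, depending only on the same data as $C$, so that

$$E_\tau(f)\le C\,\big|Q(e^{-\psi}f,e^\psi f)+z\|f\|_2^2\big|\qquad(f\in W,\ z\in\Gamma).$$

Choose $f=e^\psi g_z$. The expression inside the modulus is then

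$$Q(g_z,e^\psi f)+z\langle g_z,e^\psi f\rangle=e^{\psi(y)}\overline{f(y)}.$$

So (2.6) gives $\|f\|_\infty\le C\tau^{N/2m-1}e^{\psi(y)}$. Evaluating $f$ at $x$ and using $\tau\ge s$, we find that

$$|g_z(x)|\le Cs^{N/2m-1}e^{-\epsilon\beta d}.$$

Substitution in (2.8) yields

$$|K(t,x,y)|\le Ce^{\beta^{2m}t-\epsilon\beta d}\int_0^\infty e^{-st}s^{N/2m-1}\,\mathrm ds\le Ct^{-N/2m}e^{\beta^{2m}t-\epsilon\beta d}.$$

Finally put $\beta_0=(\epsilon d/2t)^{1/(2m-1)}$ and $\beta=\max(1,\beta_0)$. Then

$$\beta^{2m}t-\epsilon\beta d\le t+\beta_0^{2m}t-\epsilon\beta_0d=t-(\epsilon d/2)^{2m/(2m-1)}t^{-1/(2m-1)}.\qquad\Box$$

**Note 2.6.** The restriction $\beta\ge1$ serves only to control the lower order terms in (2.5). If $H$ is homogeneous and $c=0$, we may let $\beta$ decrease to $\beta_0$. Then (1.2) holds with $k=0$.

## 3. THE BEST CONSTANT FOR A REGION OF BOUNDED CURVATURE

In the remaining sections we impose the geometric hypothesis of [10].

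**Condition 3.1.** *Near each boundary point, $\Omega$ is the set lying on one side of a $C^2$ graph. The principal curvatures of $\partial\Omega$ have modulus at most $1/r$.*

Let $a(x,\xi)=\sum_{|i|=|j|=m}a_{i,j}(x)\xi^{i+j}$ be the principal symbol, and write it as $\sum_{|l|=2m}\frac{(2m)!}{l!}a_l(x)\xi^l$. It is called strongly convex if the matrix $(a_{i+j}(x))_{|i|=|j|=m}$ is non-negative for every $x$. Define $d_{a,M}$ as in Definition 1.1, but with the constraints $a(x,\nabla\phi(x))\le1$ and $|D^i\phi|\le M$ for $2\le|i|\le m$. Put

$$\sigma_m=(2m-1)(2m)^{-2m/(2m-1)}\sin\frac\pi{4m-2}.$$

As in [10], the value of the constant comes from a theorem of Barbatis [2], which we state in the form used there; see also [4, Theorem 1]. Suppose that $H$ is homogeneous, that $a_{i,j}\in W^{m,\infty}(\Omega)$, and that the symbol is strongly convex. Then for $\delta>0$ and all large $M$ there exist $A,T>0$ such that

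$$|K(t,x,y)|\le At^{-N/2m}\exp\left[-(\sigma_m-\delta)\,d_{a,M}(x,y)^{2m/(2m-1)}t^{-1/(2m-1)}\right]\tag{3.1}$$

whenever $t\le Td_{a,M}(x,y)$. The following deduction is Owen's [10, Theorem 3.2].

**Theorem 3.2.** *Assume these hypotheses and Condition 3.1. For each $\epsilon>0$ there exist $c_\epsilon,k_\epsilon>0$ such that, for all $t>0$ and $x,y\in\Omega$,*

$$|K(t,x,y)|\le c_\epsilon t^{-N/2m}\exp\left[-(\sigma_m-\epsilon)\,d_g(x,y)^{2m/(2m-1)}(\mu t)^{-1/(2m-1)}+k_\epsilon t\right].$$

*Proof.* We may assume that $\epsilon<\sigma_m$. Applying (1.1) to $e^{\mathrm is\xi\cdot x}f$ and letting $s\to\infty$ shows that $a(x,\xi)\le\mu|\xi|^{2m}$. Hence $d_{a,M}\ge\mu^{-1/2m}d_{m,\beta}$ whenever $\beta\ge1$ and $M\ge\mu^{-1/2m}\beta^{m-1}$.

By Theorem 4.2 below, $d_{m,\beta}/d_g\to1$ uniformly as $\beta\to\infty$. So (3.1), with $\delta=\epsilon/2$ and $\beta,M$ large, proves the assertion for $t\le T'd_g(x,y)$, for some $T'>0$. For larger $t$ the quantity $d_g^{2m/(2m-1)}t^{-1/(2m-1)}$ is at most a constant multiple of $t$, and Theorem 2.5 gives the assertion once $k_\epsilon$ is large enough. $\Box$

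## 4. A COMPARISON OF THE METRICS BY MEANS OF SHORTEST PATHS

We now prove (1.3) directly from Condition 3.1. No tubular neighbourhood is used, so different parts of the boundary may be arbitrarily close to each other.

A Lipschitz path $\gamma$ in $\overline\Omega$ can be moved into $\Omega$ with an arbitrarily small change of length. Indeed, take a smooth vector field $X$ which points strictly inwards where $\gamma$ meets $\partial\Omega$, and use $\gamma+sX(\gamma)$ for small $s>0$. Thus $d_g=d_\Omega$ on $\Omega\times\Omega$, and these values are unchanged if we define $d_g$ on $\overline\Omega$ by means of Lipschitz paths. We do so. Shortest paths then exist by the Arzelà–Ascoli theorem.

The next lemma is known in substance; see [1] and [5].

**Lemma 4.1.** *Let $\gamma:[0,L]\to\overline\Omega$ be a shortest path with unit speed. Then $\gamma'$ is Lipschitz with constant $1/r$. Consequently*

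$$|\gamma(s)-\gamma(0)-s\gamma'(s)|\le\frac{s^2}{2r},\qquad|\gamma(L)-\gamma(0)|\ge L\left(1-\frac{L^2}{24r^2}\right).\tag{4.1}$$

*Proof.* Let $\kappa>1/r$. Near a boundary point there are orthonormal coordinates in which $\overline\Omega$ is given by $y_N\ge G(y_1,\dots,y_{N-1})$, where the Hessian of $G$ has norm at most $\kappa$. For $a,b\in\overline\Omega$ near this point, the parabola

$$s\mapsto(1-s)a+sb+\tfrac12\kappa s(1-s)|a-b|^2e_N\qquad(0\le s\le1)$$

therefore lies in $\overline\Omega$. Integrating the square of its speed gives

$$d_g(a,b)^2\le|a-b|^2+\kappa^2|a-b|^4/12.$$

This inequality is trivial near an interior point. By compactness it holds for $a=\gamma(t-\rho)$ and $b=\gamma(t+\rho)$, for all small $\rho$ and all $t\in[\rho,L-\rho]$. Since $|a-b|\le d_g(a,b)=2\rho$, the mean velocity $v=(b-a)/2\rho$ satisfies

$$\int_{-\rho}^\rho|\gamma'(t+s)-v|^2\,\mathrm ds=\frac{4\rho^2-|a-b|^2}{2\rho}\le\frac23\kappa^2\rho^3.$$

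The function $P_\rho(s)=\frac3{4\rho^3}(\rho^2-s^2)_+$ has integral one, and the Schwarz inequality gives

$$|(P_\rho*\gamma')'(t)|=\frac3{2\rho^3}\left|\int_{-\rho}^\rho s\,(\gamma'(t+s)-v)\,\mathrm ds\right|\le\kappa.$$

Letting $\rho\to0$ and then $\kappa\to1/r$ proves the Lipschitz bound. The first inequality of (4.1) follows by integration. For the second, integrate

$$\gamma'(s)\cdot\gamma'(L/2)=1-\tfrac12|\gamma'(s)-\gamma'(L/2)|^2\ge1-\frac{(s-L/2)^2}{2r^2}.\qquad\Box$$

With $\eta$ as in Section 2, the constant of [10] is

$$K_0=\max_{1\le|j|\le m-1}\|D^j\eta\|_1^{1/|j|}.$$

If $m=1$, any $K_0>0$ will do. We shall mollify a local version of McShane's extension formula [9].

**Theorem 4.2.** *Under Condition 3.1, the comparison (1.3) holds for all $\beta\ge4K_0/r$.*

*Proof.* Integrating $\nabla\phi$ along paths in $\Omega$ gives $d_{m,\beta}\le d_\Omega=d_g$. For the lower bound put

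$$d=d_g(x,y),\qquad\delta=K_0/\beta,\qquad\epsilon=\sqrt{\delta/r}\le\tfrac12.$$

(i) Suppose that $d\le6\epsilon r$. For a unit vector $e$ and $T\ge1/\beta$, the function $z\mapsto T\sin(e\cdot(z-x)/T)$ belongs to $\mathcal E_{m,\beta}$. Letting $T\to\infty$ and using (4.1), we obtain

$$d_{m,\beta}(x,y)\ge|x-y|\ge(1-\tfrac32\epsilon^2)d\ge(1-\epsilon)d.$$

(ii) Suppose that $d>6\epsilon r$. Put $\theta=1-2\epsilon/3$ and $R=\sqrt2\,\epsilon r$. Since $\epsilon<6/11$,

$$\frac\delta R+\frac R{2r}=\sqrt2\,\epsilon<\sqrt{1-\theta^2}.\tag{4.2}$$

Let $u=\min(d_g(x,\cdot),d)$. For $p\in\Omega$ and $z\in\mathbb R^N$ define

$$F_p(z)=\inf\{\theta u(w)+|w-z|:w\in\overline\Omega,\ d_g(p,w)\le R\},\qquad\phi(p)=(\eta_\delta*F_p)(p).$$

Each $F_p$ has Lipschitz constant at most one. By (4.1), every admissible $w$ satisfies $|w-p|\ge\theta d_g(p,w)$, so $F_p(p)=\theta u(p)$. Hence $|\phi-\theta u|\le\delta$.

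We claim that $\phi=\eta_\delta*F_p$ near $p$. By (4.2) there is $\nu\in(0,R)$ such that

$$\delta+\nu+\frac{s^2}{2r}<s\sqrt{1-\theta^2}\qquad\text{for }|s-R|\le\nu.$$

Let $|z-p|\le\delta+\nu$, and let $\gamma$ be a shortest path with unit speed starting at $p$. For these $s$, (4.1) gives $|\gamma(s)-z-s\gamma'(s)|<s\sqrt{1-\theta^2}$. The angle between $\gamma(s)-z$ and $\gamma'(s)$ therefore has cosine greater than $\theta$. This cosine is the derivative of $|\gamma(s)-z|$, so $\theta u(\gamma(s))+|\gamma(s)-z|$ increases on this range.

It follows that the infimum defining $F_p(z)$ is the same over the $d_g$-balls about $p$ of radii $R-\nu$ and $R+\nu$. If $d_g(p,q)<\nu$, the ball of radius $R$ about $q$ lies between these two. Hence $F_q=F_p$ on $B(q;\delta)$, which proves the claim.

Thus $\phi$ is smooth and $|\nabla\phi|\le1$. For $2\le|i|\le m$, placing one derivative on $F_p$ and the others on $\eta_\delta$ gives $|D^i\phi|\le(K_0/\delta)^{|i|-1}=\beta^{|i|-1}$. So $\phi\in\mathcal E_{m,\beta}$. Since $2\delta=2\epsilon^2r<\epsilon d/3$, we conclude that

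$$d_{m,\beta}(x,y)\ge\phi(y)-\phi(x)\ge\theta d-2\delta\ge(1-\epsilon)d.\qquad\Box$$

**Note 4.3.** The proof needs only $\epsilon<6/11$. By passing to the limit, we may therefore replace $K_0$ in Theorem 4.2 by its infimum over all choices of $\eta$, as is done in [10].
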